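\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbeta}{\bm\beta}
\newcommand{\bSigma}{\bm\Sigma}
\newcommand{\bPhi}{\bm\Phi}
\newcommand{\bDel}{\bm\Delta}
\newcommand{\bA}{\bm A}
\newcommand{\bD}{\bm D}
\newcommand{\bI}{\bm I}
\newcommand{\bP}{\bm P}
\newcommand{\bR}{\bm R}
\newcommand{\bU}{\bm U}
\newcommand{\bW}{\bm W}
\newcommand{\bX}{\bm X}
\newcommand{\bY}{\bm Y}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}

\title{A Short Proof of Posterior Contraction for\\
Multivariate Regression Under Group Sparsity}
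\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the posterior contraction theorem of Ning, Jeong and
Ghosal for group-sparse multivariate linear regression with an unknown
covariance matrix of growing dimension. The rate, the norms and the uniformity
over the truth are those of the original theorem, and no assumption is added.
We consider the set of sparse parameter values whose residual matrix looks like
Gaussian noise. Gaussian concentration shows that this is a confidence set with
exponentially small error probability, so by Le Cam's inequality it carries
almost all the posterior mass. The triangle inequality bounds its diameter. The
argument needs no sieve, no entropy bound for a sieve, no moments of likelihood
ratios and no R\'enyi divergence. It also makes no use of the tails of the
covariance prior. As a result, the inverse-Wishart prior with degrees of freedom
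proportional to the number $d$ of responses attains the same rate, which
improves the earlier bound for that prior by a factor $\sqrt d$.

\medskip\noindent
\emph{Keywords:} confidence set; covariance matrix; Gaussian concentration;
group sparsity; inverse-Wishart prior; posterior contraction rate;
spike-and-slab prior.
\end{abstract}

\section{Introduction}

For sparse linear regression with one response and a known variance,
\citet{cast15} obtained contraction rates for spike-and-slab posteriors by
direct calculation. Many applications have several correlated responses, and
predictors that enter or leave the model in groups \citep{yuan06,loun11}.
\citet{ning20} treated both features together, with an unknown covariance matrix
whose dimension may grow. Their main theorem (Theorem~3.1 there) gives a
contraction rate for the regression function and for the covariance matrix, both
in the Frobenius norm and with no compatibility condition on the design.

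The difficulty is that the posterior ranges over covariance matrices that may be
very large or nearly singular. \citet{ning20} handle this within the general
theory of \citet{ghos17}. They truncate the parameter space to a sieve, bound
the prior mass outside it, and cut it into small pieces. They test against each
piece by controlling moments of likelihood ratios, count the pieces, and finally
convert the resulting R\'enyi rate into the desired norms. \citet{jeong21}
extended this method to general nuisance parameters. For a scalar variance,
\citet{jeong25} constructed local tests directly in the Euclidean metric, by
distinguishing four cases, and combined them through an entropy bound.

A second line of work replaces entropy bounds by concentration inequalities for
explicit statistics, an idea developed by \citet{gine11}. In sparse regression,
\citet{song23} built tests from least-squares fits in all small submodels.
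\citet{zhang19} extended these tests to multivariate responses with shrinkage
priors and an inverse-Wishart prior. Theirs is the argument closest to ours, but
it does not give the theorem of \citet{ning20}. It assumes that the responses
share one support, that their number is $O(\log p)$ for $p$ predictors, and that
the design satisfies a restricted eigenvalue condition. It also measures the
covariance error in the spectral norm, from which the passage to the Frobenius
norm costs the square root of the dimension.

In this paper, we prove the theorem of \citet{ning20} from two observations.
First, under its own law, a sparse parameter value almost always leaves a
residual matrix that is typical of its noise distribution. Second, two sparse
parameter values that both leave typical residuals must be close. The first
observation is transferred to the posterior by an inequality of Le Cam, for
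which we follow the account in Section~2 of \citet{kleijn21}. That inequality is
classical, and so is the use of projections on submodels. Our contribution is a
definition of ``typical'' for which one concentration bound serves both the
truth and all alternatives, and for which the second observation takes a few
lines with no case distinction.

The model is
\begin{equation}\label{model}
\bY=\bX\bbeta+\bW\bSigma^{1/2},
\end{equation}
where $\bY$ is $n\times d$, $\bX\neq0$ is a fixed $n\times p$ design, $\bbeta$
is $p\times d$, $\bSigma$ is a $d\times d$ positive definite matrix, and $\bW$
is $n\times d$ with independent $\mathcal N(0,1)$ entries. The columns of $\bX$
form $G$ given groups $\bX_1,\dots,\bX_G$ of sizes $p_1,\dots,p_G$, the largest
size being $p_{\max}$. The block $\beta_{jk}\in\R^{p_j}$ holds the coefficients
of group $j$ for response $k$. The support of $\bbeta$ is
$S_{\bbeta}=\{(j,k):\beta_{jk}\ne0\}$, and $s_{\bbeta}=|S_{\bbeta}|$. Thus
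different responses may depend on different groups.

Our notation is as follows. We write $\theta=(\bbeta,\bSigma)$, and $\P_\theta$,
$\E_\theta$ and $f_\theta$ for the law, expectation and density of $\bY$. The
truth is $\theta_0=(\bbeta_0,\bSigma_0)$, with support $S_0$ of size $s_0$, law
$\P_0$ and expectation $\E_0$. The Euclidean and spectral norms are both denoted
by $\|\cdot\|$, the Frobenius norm by $\|\cdot\|_F$, and
$\|\bX\|_\circ=\max_j\|\bX_j\|$. A prime denotes transposition. We put
\[
\ell_n=\log G\vee p_{\max}\log n .
\]
Constants, including those implicit in $\lesssim$, depend only on the constants
in Assumptions~\ref{a1}--\ref{a3} and the fixed hyperparameters of the
covariance prior.

Section~\ref{sec-prior} recalls the priors, Section~\ref{sec-main} states the
results and Section~\ref{sec-proof} proves them. Section~\ref{sec-supp}, which
is not needed for the main theorem, treats the inverse-Wishart prior.

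\section{Prior specifications}\label{sec-prior}

The priors and assumptions are those of \citet{ning20}. Under the prior $\Pi$,
the parameters $\bbeta$ and $\bSigma$ are independent.

\subsection{Prior for regression coefficients}

A size $s\in\{0,\dots,Gd\}$ is drawn from a distribution $\pi$, and a support
$S$ is drawn uniformly from the $\binom{Gd}{s}$ supports of that size. The
blocks outside $S$ are zero. The blocks in $S$ are independent, and $\beta_{jk}$
has density proportional to $\exp(-\lambda_k\|x\|)$ on $\R^{p_j}$.

\begin{assumption}\label{a1}
There are constants $A_1,\dots,A_4>0$ such that
\[
A_1e^{-A_3\ell_n}\le \frac{\pi(s)}{\pi(s-1)}\le A_2e^{-A_4\ell_n},
\qquad s=1,\dots,Gd .
\]
\end{assumption}

\begin{assumption}\label{a2}
There are constants $B_1,B_2>0$ such that, for $k=1,\dots,d$,
\[
\lambda_k\ge\underline\lambda:=B_1^{-1}\|\bX\|_\circ\, e^{-B_2\ell_n/p_{\max}} .
\]
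\end{assumption}

Here $e^{\ell_n}=G\vee n^{p_{\max}}$. \citet{ning20} also bound $\lambda_k$ from
above and require $G$ to be at least a power of $n$. We shall not need these two
conditions.

\subsection{Prior for the covariance matrix}

Let $\bSigma=\bP\bD\bP'$, where $\bP$ has the Haar distribution on the
orthogonal group and $\bD$ is an independent diagonal matrix. The diagonal
entries of $\bD$ are independent with a fixed inverse Gaussian density. We use
only that this density is continuous and positive on $(0,\infty)$.

\section{Main results}\label{sec-main}

\subsection{Posterior contraction rate}

\begin{assumption}\label{a3}
For constants $b_1,b_2>0$, the truth satisfies $\bbeta_0\in\mathcal B_0$ and
$\bSigma_0\in\mathcal H_0$, where
\[
\mathcal B_0=\Big\{\bbeta:\sum_{j,k}\|\beta_{jk}\|\le
\frac{s_0\ell_n}{\max_k\lambda_k}\Big\},\qquad
\mathcal H_0=\{\bSigma:b_1\bI_d\le\bSigma\le b_2\bI_d\}.
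\]
\end{assumption}

The rate is
\begin{equation}\label{rate}
\epsilon_n=\max\bigg\{\sqrt{\frac{s_0\log G}{n}},\
\sqrt{\frac{s_0p_{\max}\log n}{n}},\ \sqrt{\frac{d^2\log n}{n}}\bigg\}.
\end{equation}
From now on, ``for large $n$'' means that $n$ exceeds a suitable constant and
$\epsilon_n$ is below a suitable positive constant.

\begin{theorem}\label{main}
Under Assumptions~\ref{a1}--\ref{a3}, there is a constant $M_1$ such that, for
large $n$,
\[
\E_0\,\Pi\Big(\|\bX(\bbeta-\bbeta_0)\|_F^2\ge M_1n\epsilon_n^2
\ \text{ or }\ \|\bSigma-\bSigma_0\|_F^2\ge M_1\epsilon_n^2\ \Big|\ \bY\Big)
\lesssim n^{-1/2}.
\]
In particular, if $\epsilon_n\to0$, the left side tends to zero uniformly over
$\bbeta_0\in\mathcal B_0$ and $\bSigma_0\in\mathcal H_0$.
\end{theorem}

The last sentence contains both assertions of Theorem~3.1 of \citet{ning20}.

\begin{remark}
The proof uses the covariance prior only through the lower bound
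\eqref{mass-sigma} on the mass of a small ball. The theorem therefore holds for
every covariance prior that satisfies this bound, whatever its tails.
\end{remark}

\subsection{Dimensionality and recovery}

The accompanying results of \citet{ning20} on dimension and recovery come out of
the same argument. We do not revisit their distributional approximation or their
selection theorem. Let $s^\star=n\epsilon_n^2/\ell_n=s_0\vee(d^2\log n/\ell_n)$.

\begin{lemma}[Dimension]\label{dim}
Under Assumptions~\ref{a1}--\ref{a3}, there is a constant $M_2$ such that
$\E_0\Pi(s_{\bbeta}\ge M_2s^\star\mid\bY)\lesssim n^{-1/2}$ for large $n$.
\end{lemma}

Let $\phi(s)$ be the infimum of
$\|\bX\bDel\|_F/(\|\bX\|_\circ\|\bDel\|_F)$ over $p\times d$ matrices $\bDel$
with $1\le s_{\bDel}\le s$, and let $\phi(s)=1$ for $s<1$. Since
$s_{\bbeta-\bbeta_0}\le s_{\bbeta}+s_0$, Theorem~\ref{main} and Lemma~\ref{dim}
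immediately give the following.

\begin{corollary}[Recovery]\label{rec}
Under Assumptions~\ref{a1}--\ref{a3}, for large $n$,
\[
\E_0\,\Pi\Big(\|\bX\|_\circ^2\,\phi^2(s_0+M_2s^\star)\,\|\bbeta-\bbeta_0\|_F^2
\ge M_1n\epsilon_n^2\ \Big|\ \bY\Big)\lesssim n^{-1/2}.
\]
\end{corollary}

\section{Proofs}\label{sec-proof}

We quote two textbook inequalities \citep[Theorems 4.19 and 5.6]{blm13}.
\begin{itemize}
\item \emph{Pinsker's inequality.} If $P$ and $Q$ are probability measures and
$0\le\psi\le1$, then $|\int\psi\,dP-\int\psi\,dQ|\le\sqrt{\mathrm{KL}(P,Q)/2}$,
where $\mathrm{KL}$ is the Kullback--Leibler divergence.
\item \emph{Gaussian concentration.} If $F$ is $1$-Lipschitz for $\|\cdot\|_F$,
then $F(\bW)>\E F(\bW)+\sqrt{2x}$ has probability at most $e^{-x}$, for every
$x>0$.
\end{itemize}
Write $\ell=\ell_n$ and $t=n\epsilon_n^2$, and let $n$ be large throughout. Then
\begin{equation}\label{basic}
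s_0\ell\vee d^2\log n\le t\le n,\qquad p_{\max}\le\ell,\qquad
Gd+1\le Gn\le e^{2\ell}.
\end{equation}
Also $q:=e^{-A_4\ell/2}\le1/2$, and Assumption~\ref{a1} gives
$\pi(s)\le\pi(0)q^s$. Summing the geometric series,
\begin{equation}\label{tail}
\pi(0)\ge\tfrac12,\qquad \Pi(s_{\bbeta}>r)\le2e^{-A_4r\ell/2}
\quad\text{for all } r>0 .
\end{equation}

We begin with prior concentration. The shift of the slab density below is as in
\citet{cast15}, and the bound on the Haar measure follows \citet{ning20}.

\begin{lemma}\label{mass}
Let $\Theta_n=\{\theta:\|\bX(\bbeta-\bbeta_0)\|_F\le1/n,\
\|\bSigma-\bSigma_0\|_F\le1/n\}$. Then $\Pi(\Theta_n)\ge e^{-Ct}$ for a constant
$C>0$.
\end{lemma}

\begin{proof}
By independence and \eqref{basic}, it is enough to show that
\begin{align}
-\log\Pi(\|\bX(\bbeta-\bbeta_0)\|_F\le1/n)&\lesssim1+s_0\ell,\label{mass-beta}\\
-\log\Pi(\|\bSigma-\bSigma_0\|_F\le1/n)&\lesssim d^2\log n.\label{mass-sigma}
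\end{align}

By Assumption~\ref{a1} and \eqref{tail},
$\Pi(S_{\bbeta}=S_0)\ge\frac12(A_1e^{-A_3\ell}/(Gd))^{s_0}$. This proves
\eqref{mass-beta} if $s_0=0$. Otherwise $s_0,p_{\max}\le n$ by \eqref{basic},
and we condition on $S_{\bbeta}=S_0$. If each block of $\bbeta-\bbeta_0$ has
norm at most $\eta=1/(n^2\|\bX\|_\circ)$, then
$\|\bX(\bbeta-\bbeta_0)\|_F\le s_0\eta\|\bX\|_\circ\le1/n$.

Fix $(j,k)\in S_0$ and put $m=p_j$ and $z=\underline\lambda\eta\le1$. Shifting
the argument of the slab density by $\beta_{0,jk}$ multiplies its value by at
least $e^{-\lambda_k\|\beta_{0,jk}\|}$. In polar coordinates,
$\lambda_k\|\beta_{jk}\|$ is seen to have the gamma density with shape $m$ and
rate $1$. Hence $\|\beta_{jk}-\beta_{0,jk}\|\le\eta$ has conditional probability
at least
\[
e^{-\lambda_k\|\beta_{0,jk}\|}\int_0^z\frac{x^{m-1}e^{-x}}{(m-1)!}\,dx
\ge e^{-\lambda_k\|\beta_{0,jk}\|-1}\Big(\frac zm\Big)^m .
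\]
Here $m\log(m/z)\le p_{\max}\log(B_1n^3)+B_2\ell\lesssim\ell$, and
$\sum_{j,k}\lambda_k\|\beta_{0,jk}\|\le s_0\ell$ by Assumption~\ref{a3}.
Multiplying over the $s_0$ blocks gives \eqref{mass-beta}.

For \eqref{mass-sigma}, take an eigendecomposition
$\bSigma_0=\bP_0\bD_0\bP_0'$. Then
\[
\|\bSigma-\bSigma_0\|_F\le\|\bD-\bD_0\|_F+2b_2\|\bP-\bP_0\|_F .
\]
The eigenvalue density is at least a constant $c>0$ on $[b_1,b_2+1]$, so
$\|\bD-\bD_0\|_F\le d/n^2$ has probability at least $(c/n^2)^d$. Next, cut
$[-1,1]^{d\times d}$ into $n^{2d^2}$ cubes of diameter $2d/n^2$. One of them has
Haar mass at least $n^{-2d^2}$, and it lies in a ball of radius $2d/n^2$ about
an orthogonal matrix. By invariance, the ball of that radius about $\bP_0$ has
the same mass as this ball. Since $(1+4b_2)d/n^2\le1/n$, \eqref{mass-sigma}
follows.
\end{proof}

The next lemma is Le Cam's inequality \citep[see][Section~2.3]{kleijn21},
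written for a set that may depend on the data.

\begin{lemma}\label{lecam}
Let $N(y)$ be sets of parameter values such that
$\{(\theta,y):\theta\in N(y)\}$ is Borel. Then, for a constant $C'$,
\[
\E_0\,\Pi(N(\bY)\mid\bY)\le C'n^{-1/2}
+e^{Ct}\int\P_\theta\big(\theta\in N(\bY)\big)\,d\Pi(\theta).
\]
\end{lemma}

\begin{proof}
Let $\theta\in\Theta_n$, and let $\mu_1,\dots,\mu_d$ be the eigenvalues of
$\bSigma_0^{-1/2}(\bSigma-\bSigma_0)\bSigma_0^{-1/2}$. Then
$\sum_k\mu_k^2\le(b_1n)^{-2}$. Since $\mu-\log(1+\mu)\le\mu^2$ for
$|\mu|\le1/2$,
\[
2\,\mathrm{KL}(\P_\theta,\P_0)=\|\bX(\bbeta-\bbeta_0)\bSigma_0^{-1/2}\|_F^2
+n\sum_{k=1}^d\{\mu_k-\log(1+\mu_k)\}\lesssim\frac1n .
\]
Put $\psi(y)=\Pi(N(y)\mid y)$. By Pinsker's inequality,
$\E_0\psi\le C'n^{-1/2}+\E_\theta\psi$ for every $\theta\in\Theta_n$. Averaging
over $\Theta_n$ and using Lemma~\ref{mass},
\[
\E_0\psi\le C'n^{-1/2}+e^{Ct}\int\E_\theta\psi\,d\Pi(\theta).
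\]
By Bayes' formula,
$\psi(y)\int f_\theta(y)\,d\Pi(\theta)=\int_{N(y)}f_\theta(y)\,d\Pi(\theta)$.
Integrating in $y$ shows that
$\int\E_\theta\psi\,d\Pi(\theta)=\int\P_\theta(\theta\in N(\bY))\,d\Pi(\theta)$.
\end{proof}

We now fix
\[
K=(C+1)(1\vee 2/A_4),\qquad r=Kt/\ell=Ks^\star,\qquad u=5\sqrt{Kt}.
\]
Then $s_0\le r$, and \eqref{tail} gives
\begin{equation}\label{tail2}
\Pi(s_{\bbeta}>r)\le2e^{-(C+1)t}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{dim}]
Apply Lemma~\ref{lecam} to the fixed set $N=\{\theta:s_{\bbeta}>r\}$. By
\eqref{tail2}, the bound is at most $C'n^{-1/2}+2e^{-t}$, and $e^{-t}\le1/n$.
Any $M_2>K$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal S$ be the family of supports with at most $2r$ elements. For
$S\in\mathcal S$, let $Q_S$ be the orthogonal projection, in the Frobenius inner
product, of $\R^{n\times d}$ onto the subspace
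$V_S=\{\bX\bDel:S_{\bDel}\subset S\}$. By \eqref{basic},
\begin{equation}\label{count}
|\mathcal S|\le(Gd+1)^{2r}\le e^{4Kt},\qquad \dim V_S\le2rp_{\max}\le2Kt .
\end{equation}
Let $\mathcal U=\{\bU\in\R^{n\times d}:\bU'\bU=n\bI_d\}$. For a parameter value
$\theta$, write $\bR=\bY-\bX\bbeta$ and $\sigma=\|\bSigma\|^{1/2}$. Define
$\cC(\bY)$ as the set of $\theta$ with $s_{\bbeta}\le r$ such that
\begin{equation}\label{typical}
\max_{S\in\mathcal S}\|Q_S\bR\|_F\le u\sigma
\qquad\text{and}\qquad
\min_{\bU\in\mathcal U}\|\bR-\bU\bSigma^{1/2}\|_F\le u\sigma .
\end{equation}
In words, the residual has little component in any sparse model, and it is close
to a matrix whose sample covariance is exactly $\bSigma$. All the terms in
\eqref{typical} are continuous in $(\theta,\bY)$, so the measurability condition
of Lemma~\ref{lecam} holds. Part~I shows that $\cC(\bY)$ contains the truth and
most of the posterior mass. Part~II shows that it is small.

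\medskip\noindent\textbf{Part I.}
We claim that
\begin{equation}\label{cover}
\P_\theta\big(\theta\notin\cC(\bY)\big)\le2e^{-Kt}
\qquad\text{for every $\theta$ with } s_{\bbeta}\le r .
\end{equation}
Under $\P_\theta$ we have $\bR=\bW\bSigma^{1/2}$, so \eqref{typical} asks that
none of the quantities
\[
F_S(\bW)=\sigma^{-1}\|Q_S(\bW\bSigma^{1/2})\|_F,\quad S\in\mathcal S,\qquad
F_*(\bW)=\sigma^{-1}\min_{\bU\in\mathcal U}\|(\bW-\bU)\bSigma^{1/2}\|_F
\]
exceed $u$. Each is a $1$-Lipschitz function of $\bW$, because
$\|\bSigma^{1/2}\|=\sigma$.

The linear map $\bW\mapsto\sigma^{-1}Q_S(\bW\bSigma^{1/2})$ has norm at most $1$
and rank at most $\dim V_S$. Hence $\E F_S^2\le\dim V_S\le2Kt$. To bound $F_*$,
let $w_1,\dots,w_d$ be the singular values of $\bW$. Replacing each of them by
$\sqrt n$ in the singular value decomposition gives an element of $\mathcal U$.
Therefore
\[
F_*^2\le\sum_{k=1}^d(w_k-\sqrt n)^2\le\frac1n\sum_{k=1}^d(w_k^2-n)^2
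=\frac1n\|\bW'\bW-n\bI_d\|_F^2 .
\]
The entries of $\bW'\bW-n\bI_d$ are centred, with variance $2n$ on the diagonal
and $n$ off it. Hence $\E F_*^2\le d(d+1)\le2Kt$.

Thus each of these functions has mean at most $\sqrt{2Kt}$. Since
$u\ge\sqrt{2Kt}+\sqrt{10Kt}$, Gaussian concentration shows that each exceeds $u$
with probability at most $e^{-5Kt}$. By \eqref{count} there are at most
$2e^{4Kt}$ of them, which proves \eqref{cover}.

Apply \eqref{cover} at $\theta_0$, and apply Lemma~\ref{lecam} with
$N(\bY)=\cC(\bY)^c$. Using \eqref{tail2}, \eqref{cover} and $K\ge C+1$, we get
\begin{align}
\P_0\big(\theta_0\notin\cC(\bY)\big)+\E_0\,\Pi\big(\cC(\bY)^c\mid\bY\big)
&\le2e^{-Kt}+C'n^{-1/2}+e^{Ct}\big(2e^{-(C+1)t}+2e^{-Kt}\big)\notag\\
&\le C'n^{-1/2}+6/n .\label{both}
\end{align}

\medskip\noindent\textbf{Part II.}
Suppose that $\theta$ and $\theta_0$ both lie in $\cC(\bY)$. Let $\bR,\bR_0$ be
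their residuals and $\sigma,\sigma_0$ their scales. The difference
$\bR_0-\bR=\bX(\bbeta-\bbeta_0)$ lies in $V_S$ for
$S=S_{\bbeta}\cup S_0\in\mathcal S$. By the first condition in \eqref{typical},
\begin{equation}\label{mean}
\|\bX(\bbeta-\bbeta_0)\|_F=\|Q_S\bR_0-Q_S\bR\|_F\le u(\sigma+\sigma_0).
\end{equation}
The second condition provides $\bA$ and $\bA_0$ with $\bA'\bA=n\bSigma$ and
$\bA_0'\bA_0=n\bSigma_0$, at Frobenius distance at most $u\sigma$ from $\bR$ and
$u\sigma_0$ from $\bR_0$, respectively. Together with \eqref{mean}, this gives
\begin{equation}\label{root}
\|\bA-\bA_0\|_F\le2u(\sigma+\sigma_0).
\end{equation}
Now $\|\bA\|=\sqrt n\,\sigma$ and $\|\bA_0\|=\sqrt n\,\sigma_0$, while
$u/\sqrt n=5\sqrt K\epsilon_n\le1/6$ for large $n$. So \eqref{root} implies
$\sigma-\sigma_0\le(\sigma+\sigma_0)/3$, that is, $\sigma\le2\sigma_0$. In
particular $\sigma+\sigma_0\le3\sqrt{b_2}$. Finally,
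\[
n\|\bSigma-\bSigma_0\|_F=\|\bA'(\bA-\bA_0)+(\bA-\bA_0)'\bA_0\|_F
\le2\sqrt n\,u(\sigma+\sigma_0)^2 .
\]
Substituting $u^2=25Kn\epsilon_n^2$ here and in \eqref{mean}, we obtain
\[
\|\bX(\bbeta-\bbeta_0)\|_F^2\le225\,b_2K\,n\epsilon_n^2,\qquad
\|\bSigma-\bSigma_0\|_F^2\le8100\,b_2^2K\,\epsilon_n^2 .
\]
Take $M_1$ larger than both $225\,b_2K$ and $8100\,b_2^2K$. Whenever
$\theta_0\in\cC(\bY)$, the set in the statement of the theorem is then contained
in $\cC(\bY)^c$. Its expected posterior mass is therefore bounded by the left
side of \eqref{both}.
\end{proof}

\begin{remark}
Implicitly, we have used the single test that rejects $\theta_0$ when
$\theta_0\notin\cC(\bY)$. Its power never has to be computed separately, since
\eqref{cover} and Part~II control both kinds of error. No sieve is needed
because the thresholds in \eqref{typical} scale with $\sigma$. This makes
\eqref{cover} valid for every $\bSigma$, and the bound $\sigma\le2\sigma_0$ is
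then a conclusion instead of a truncation.
\end{remark}

\section{Supplement: the inverse-Wishart prior}\label{sec-supp}

In their supplement, \citet{ning20} consider the conjugate prior with $\nu$
degrees of freedom. For $\nu\asymp d^2$ they obtain \eqref{rate} with $d^3$ in
place of $d^2$, and for $\nu\asymp d$ they report the rate $\sqrt d\,\epsilon_n$.
The latter loss comes from the larger sieve that the tail of this prior
requires. The next theorem recovers the first result and removes the loss in the
second. Results for inverse-Wishart priors in other multi-response settings are
given by \citet{zhang19} and \citet{sarkar23}.

\begin{theorem}\label{wishart}
Let $\bSigma^{-1}$ have the Wishart prior with $\nu\ge d$ degrees of freedom and
scale matrix $\bPhi$, where $c^{-1}\bI_d\le\bPhi\le c\bI_d$ for a constant
$c\ge1$. Then Theorem~\ref{main}, Lemma~\ref{dim} and Corollary~\ref{rec} hold
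with $d^2$ replaced by $\nu d$ in $\epsilon_n$ and $s^\star$. In particular, if
$\nu\le\kappa d$ for a constant $\kappa$, they hold with the rate \eqref{rate}.
\end{theorem}

\begin{proof}
Set $t=s_0\ell\vee\nu d\log n$. Then \eqref{basic} still holds for large $n$,
and $\nu\le n$. The arguments of Section~\ref{sec-proof} apply unchanged once
\eqref{mass-sigma} is proved with $\nu d\log n$ on the right.

With respect to Lebesgue measure on the upper triangular entries, the prior
density of $\bSigma$ is
\[
\frac{\det(\bPhi)^{-\nu/2}\det(\bSigma)^{-(\nu+d+1)/2}
\exp\{-\operatorname{Tr}(\bPhi^{-1}\bSigma^{-1})/2\}}
{2^{\nu d/2}\,\pi^{d(d-1)/4}\prod_{k=1}^d\Gamma((\nu+1-k)/2)} .
\]
Consider the cube of symmetric matrices whose entries differ from those of
$\bSigma_0$ by at most $n^{-2}$. It has volume at least $n^{-2d^2}$ and is
contained in $\{\|\bSigma-\bSigma_0\|_F\le1/n\}$. On this cube the eigenvalues
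of $\bSigma$ lie in $[b_1/2,2b_2]$, so the numerator is at least
$e^{-C''\nu d}$ for a constant $C''$. Each gamma function has its argument in
$[1/2,\nu/2]$ and is therefore at most $2\nu^\nu$. Hence the logarithm of the
denominator is at most a constant times $\nu d\log n$. Multiplying the resulting
lower bound for the density by the volume completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Boucheron et al.(2013)]{blm13}
Boucheron, S., Lugosi, G. and Massart, P. (2013).
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press.

\bibitem[Castillo et al.(2015)]{cast15}
Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015).
Bayesian linear regression with sparse priors.
\emph{Ann. Statist.} \textbf{43}, 1986--2018.

\bibitem[Ghosal and van der Vaart(2017)]{ghos17}
Ghosal, S. and van der Vaart, A. (2017).
\emph{Fundamentals of Nonparametric Bayesian Inference}.
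Cambridge University Press.

\bibitem[Gin\'e and Nickl(2011)]{gine11}
Gin\'e, E. and Nickl, R. (2011).
Rates of contraction for posterior distributions in $L^r$-metrics,
$1\le r\le\infty$. \emph{Ann. Statist.} \textbf{39}, 2883--2911.

\bibitem[Jeong(2025)]{jeong25}
Jeong, S. (2025).
$L_2$-norm posterior contraction in Gaussian models with unknown variance.
arXiv:2506.00401.

\bibitem[Jeong and Ghosal(2021)]{jeong21}
Jeong, S. and Ghosal, S. (2021).
Unified Bayesian theory of sparse linear regression with nuisance parameters.
\emph{Electron. J. Stat.} \textbf{15}, 3040--3111.

\bibitem[Kleijn(2016)]{kleijn21}
Kleijn, B. J. K. (2016).
On the frequentist validity of Bayesian limits. arXiv:1611.08444.

\bibitem[Lounici et al.(2011)]{loun11}
Lounici, K., Pontil, M., van de Geer, S. and Tsybakov, A. B. (2011).
Oracle inequalities and optimal inference under group sparsity.
\emph{Ann. Statist.} \textbf{39}, 2164--2204.

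\bibitem[Ning et al.(2020)]{ning20}
Ning, B., Jeong, S. and Ghosal, S. (2020).
Bayesian linear regression for multivariate responses under group sparsity.
\emph{Bernoulli} \textbf{26}, 2353--2382.

\bibitem[Sarkar et al.(2023)]{sarkar23}
Sarkar, P., Khare, K. and Ghosh, M. (2023).
Posterior consistency in multi-response regression models with non-informative
priors for the error covariance matrix in growing dimensions. arXiv:2305.13743.

\bibitem[Song and Liang(2017)]{song23}
Song, Q. and Liang, F. (2017).
Nearly optimal Bayesian shrinkage for high dimensional regression.
arXiv:1712.08964.

\bibitem[Yuan and Lin(2006)]{yuan06}
Yuan, M. and Lin, Y. (2006).
Model selection and estimation in regression with grouped variables.
\emph{J. R. Stat. Soc. Ser. B} \textbf{68}, 49--67.

\bibitem[Zhang and Ghosh(2019)]{zhang19}
Zhang, R. and Ghosh, M. (2019).
Ultra high-dimensional multivariate posterior contraction rate under shrinkage
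priors. arXiv:1904.04417.

\end{thebibliography}
\end{document}
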